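\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\et}{{\mathrm{\acute et}}}
\newcommand{\qfh}{{\mathrm{qfh}}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Orb}{\mathrm{Orb}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
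\DeclareMathOperator*{\colim}{colim}

\title{The symmetric Künneth theorem over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a quasi-projective scheme over a Noetherian scheme $S$, $l$ a prime invertible on $S$, and $d\geq 2$. We determine when the $\Z/l$-local relative étale homotopy type of $X$ commutes with the $d$th symmetric power. If $S$ is of finite type over a field or over $\Z$, it does so if and only if the vanishing cycles of $X$ along every trait have no cohomology. For general $S$, this condition characterizes the validity of the formula after every base change. For the relative qfh homotopy type, the formula holds for all $X$ if and only if $\dim S\leq 1$, and it holds for any given $X$ after a modification of $S$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

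Hoyois proved that, over a separably closed field of characteristic different from $l$, the $\Z/l$-local étale homotopy type commutes with symmetric powers of quasi-projective schemes \cite[Theorem 5.6]{Hoyois}. He left open whether there is such a formula over a base, and this paper answers that question.

Let $S$ be a Noetherian scheme on which $l$ is invertible, $f\colon X\to S$ a quasi-projective morphism, and $\tau$ the étale or the qfh topology. The relative homotopy type $\Pi^\tau_\infty(X/S)$ of \cite[Remark 1.2]{Hoyois} is a pro-sheaf of spaces on the small $\tau$-site of $S$, and there is a canonical map
\begin{equation*}\tag{$*$}\label{eqn:intro}
\kappa^\tau_d\colon L_{\Z/l}\Pi^\tau_\infty(\Sym^dX/S)\to L_{\Z/l}\Sym^d\Pi^\tau_\infty(X/S).
\end{equation*}
The symmetric power on the left is taken over $S$, and the one on the right is the strict symmetric power. Fix $d\geq 2$. Say that $X$ is \emph{$\Phi$-acyclic} if, for every discrete valuation ring over $S$, the complex of vanishing cycles $\Phi(\Z/l)$ has no cohomology on the geometric special fiber. Our main result, Theorem~\ref{thm:etale}, contains the following statement.
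\begin{quote}\itshape
If $S$ is of finite type over a field or over $\Z$, then $\kappa_d^\et$ is an equivalence if and only if $X$ is $\Phi$-acyclic. For arbitrary $S$, it is an equivalence after every Noetherian base change if and only if $X$ is $\Phi$-acyclic.
\end{quote}
Thus the étale formula holds for every smooth $X$ over any base, with no condition at infinity. It holds for every $X$ over any field, which includes the theorem of Hoyois. For projective $X$, the criterion is that the sheaves $\mathrm R^if_*\Z/l$ be locally constant, so the formula already fails for a degenerating family of conics.

The qfh topology repairs this failure. Theorems~\ref{thm:qfh} and~\ref{thm:sharp} give the following.
\begin{quote}\itshape
The map $\kappa_d^\qfh$ is an equivalence for all $X$ if and only if $\dim S\leq 1$. In any dimension, it is an equivalence if $X$ is smooth or proper, and for arbitrary $X$ it becomes one after a modification of $S$.
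\end{quote}
Over $\Z[1/l]$, for example, no hypothesis on the quasi-projective scheme $X$ is needed. When $\dim S\geq 2$, we do not obtain a necessary and sufficient condition on an individual $X$ for the qfh formula.

The closest earlier results are these.
\begin{enumerate}
\item Deligne's symmetric Künneth formula \cite[XVII, Théorème 5.5.21]{SGA4} allows a general base, but it concerns cochains with proper support.
\item Tripathy \cite{Tripathy} and Chough \cite{Chough} treat proper varieties over separably closed fields, without localizing at a prime. A relative version is announced, but not given, in \cite{Tripathy}.
\item Haine, Holzschuh, and Wolf \cite[\S4.3]{HHW} obtain profinite versions in the proper case and prime-to-$p$ versions in general, also over certain fields that are not separably closed.
\end{enumerate}
The results in (2) and (3) retain more than the $\Z/l$-local homotopy type, but their base is a field.

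The difficulty over a base is that the stalks of $\Pi_\infty^\tau(X/S)$ need not be the homotopy types of the fibers. An étale stalk is the homotopy type of the pullback of $X$ to the absolute integral closure of a closed subscheme of $S$. On the absolute integral closure of a curve, one bad fiber occurs infinitely often. This produces cohomology classes with disjoint supports, which contradict the symmetric Künneth formula. A qfh stalk is attached to a specialization, and we express it in terms of nearby cycles. The main external inputs are theorems on nearby cycles of Hansen--Scholze \cite{HS}, Orgogozo \cite{Orgogozo}, and Illusie \cite{Illusie}, which we recall where they are used.

\subsection*{Conventions}
We work with $\infty$-categories, and direct images are derived. In addition:
\begin{itemize}
\item schemes are quasi-compact and quasi-separated, and limits of schemes are cofiltered with affine transition maps;
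\item geometric points have algebraically closed residue fields, and $Y_{(y)}$ is the strict localization;
\item $l$ is a prime, assumed invertible only where this is stated, and $\Lambda=\Z/l$;
\item $\RG(Y,K)$ denotes étale cohomology, and $\RG(Y)=\RG(Y,\Lambda)$;
\item $S$ is Noetherian, and products and powers of $S$-schemes are taken over $S$.
\end{itemize}
We freely use base change for proper and for integral morphisms, and the compatibility of étale cohomology with limits of schemes \cite{SGA4}.

\section{Absolutely integrally closed schemes}

A scheme $T$ is \emph{absolutely integrally closed}, or \emph{aic}, if it is integral and normal with algebraically closed function field. Nonempty open subschemes, integral closed subschemes, and local schemes of $T$ are again aic. By Zariski's main theorem, an integral scheme that is separated, quasi-finite, and dominant over $T$ is an open subscheme of $T$. In particular, a separated étale $T$-scheme is a disjoint union of open subschemes. Hence the étale and Zariski topoi of $T$ coincide, its local rings are strictly henselian, and $\RG(T)=\Lambda$.

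If $\xi$ is a geometric point of a scheme $Y$, we write $Y^\xi$ for the normalization of $Y$ in $\xi$. It is aic and integral over $Y$. The next two lemmas use arguments of a type due to Gabber; compare \cite[\S6]{LZ} and \cite{BM}.

\begin{lemma}\label{lem:acyclic}
Let $g\colon T'\to T$ be a dominant morphism of aic schemes that factors as an integral morphism followed by a proper one. For every $T$-scheme $Y$ and every $K\in D^+(Y,\Lambda)$, the map $K\to g_{Y*}g_Y^*K$ is an equivalence.
\end{lemma}

\begin{proof}
The preimage of a nonempty affine open subscheme of $T$ is aic, so $g_*\Lambda=\Lambda$. By base change, the geometric fibers of $g$, and hence those of $g_Y$, are $\Lambda$-acyclic. Base change for $g_Y$ now gives the result on stalks.
\end{proof}

\begin{lemma}\label{lem:valuative}
Let $T$ be aic with generic point $\eta$, $Y$ a $T$-scheme, and $K\in D^+(Y,\Lambda)$. Suppose that $\RG(Y_V,K)\to\RG(Y_\eta,K)$ is an equivalence for every valuation ring $V$ of $\kappa(\eta)$ over $T$. Then so is $\RG(Y,K)\to\RG(Y_\eta,K)$.
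\end{lemma}

\begin{proof}
By Mayer--Vietoris, we can assume $T=\Spec A$. For a normal ring $A\subset B\subset\kappa(\eta)$, let $E(B)$ be the fiber of $\RG(Y_B,K)\to\RG(Y_\eta,K)$. These complexes are uniformly bounded below. Suppose they are not all zero, and choose $0\neq a\in H^nE(B)$ with $n$ as small as possible. Since $E$ commutes with filtered unions, we can assume by Zorn's lemma that $a$ dies over every strictly larger normal subring of $\kappa(\eta)$.

The ring $B$ is not a valuation ring, so there is an $x\in\kappa(\eta)$ with $x,x^{-1}\notin B$. Let $B_1$, $B_2$, $B_{12}$ be the normalizations of $B[x]$, $B[x^{-1}]$, $B[x^{\pm1}]$. Their spectra glue to an aic scheme integral over $\mathbf P^1_B$, so Lemma~\ref{lem:acyclic} gives
\[E(B)\simeq E(B_1)\times_{E(B_{12})}E(B_2).\]
As $H^{n-1}E(B_{12})=0$, the class $a$ survives over $B_1$ or $B_2$, a contradiction.
\end{proof}

For $S$-schemes $U$ and $R$, we write $U(R)=\Hom_S(R,U)$.

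\begin{lemma}\label{lem:points}
Let $U$ be quasi-finite over $S$. For local aic $S$-schemes $R$, the sets $U(R)$ are finite of bounded cardinality. If $R'\to R$ is a dominant local morphism of such schemes, then $U(R)\to U(R')$ is bijective.
\end{lemma}

\begin{proof}
A map from $R$ lands in any open subscheme containing the image of the closed point, so we can assume $U$ affine. Then $U(R)$ injects into the set of points of a geometric fiber of $U$. This gives the bound and the injectivity. Given $R'\to U_R$, the reduced closure of its image is integral, separated, quasi-finite, and dominant over $R$. It is therefore an open subscheme of $R$. It contains the closed point, so it is a section.
\end{proof}

\section{Relative homotopy types}\label{sec:relative}

Let $S_\et$ (resp.\ $S_\qfh$) be the $\infty$-topos of sheaves of spaces on the étale (resp.\ quasi-finite) $S$-schemes of finite type, for the étale (resp.\ qfh) topology. Let $\tau\in\{\et,\qfh\}$. For $f\colon X\to S$ of finite type, the \emph{relative homotopy type}
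\[\Pi^\tau_\infty(X/S)\in\Pro(S_\tau)\]
corepresents the functor $F\mapsto\Map_{X_\tau}(*,f^*F)$; see \cite[Remark 1.2]{Hoyois} and \cite{CE}.

For $P=\lim P_i$ in $\Pro(S_\tau)$ and a sheaf of $\Lambda$-modules $F$, set $\RG(P,F)=\colim\RG(P_i,F)$. The spaces $\Map(P,K(F,n))$ form the underlying spectrum of this complex, so $\RG(-,F)$ sends colimits to limits. A map of pro-objects is a \emph{$\Z/l$-homological equivalence} if it induces an equivalence on $\RG(-,F)$ for all $F$. The localization $L_{\Z/l}$ at these maps exists by \cite[Proposition 3.7]{Hoyois}. For the étale topos of a separably closed field, it is the localization used in that paper.

A finite family of quasi-finite morphisms to a Noetherian scheme is a qfh covering if and only if every map from the spectrum of a valuation ring lifts to it after an extension of valuation rings \cite[Theorem 2.8 and Corollary 2.9]{Rydh}. By Lemma~\ref{lem:points}, no extension is needed for aic valuation rings. Hence each $v\colon\Spec V\to S$, with $V$ an aic valuation ring, defines a point of $S_\tau$, with
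\[v^*U=U(V),\qquad (v_*K)(U)=K^{U(V)}.\]
The word \emph{point} will refer to these points of $S_\tau$. The second formula shows that $v_*K(M,n)=K(v_*M,n)$ for every $\Lambda$-module $M$. Therefore
\[C_v(X):=\RG(X_\tau,f^*v_*\Lambda)\]
is the cochain algebra of the pro-space $v^*\Pi^\tau_\infty(X/S)$.

\begin{lemma}\label{lem:finitary}
Let $P=\Pi^\tau_\infty(X/S)$ and $n\geq 0$. Then $\RG(P^n,-)$ commutes with filtered colimits of sheaves of $\Lambda$-modules, and $\RG(P^n,v_*\Lambda)\simeq C_v(X)^{\otimes n}$ for every point $v$.
\end{lemma}

\begin{proof}
Our sites have finite limits and finitary topologies, so filtered colimits of $m$-truncated sheaves are computed objectwise. Thus $(S_\tau)_{\leq m}$ is compactly generated by the representable sheaves. Its compact objects are obtained from these by finite colimits and retracts, and are therefore closed under finite products.

The functor $\Map(P,-)$ preserves filtered colimits of $m$-truncated sheaves. Hence every map from $P$ to such a sheaf factors through a compact one, and $\tau_{\leq m}P=\lim P_i$ with $P_i$ compact in $(S_\tau)_{\leq m}$. Then $\tau_{\leq m}P^n=\lim P_i^n$, which proves the first claim in degrees $\leq m$. Since the sets $U(V)$ are finite, $v^*P_i$ is a compact $m$-truncated space, so its homology is finite-dimensional in degrees $\leq m$. The Künneth formula for spaces gives the second claim in these degrees.
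\end{proof}

The stalks of a pro-object are taken levelwise, so it is not formal that they detect homological equivalences. We prove this with ultraproducts, a technique borrowed from \cite[\S3]{BM}. An ultraproduct $V=\prod_{\mathcal U}V_i$ of aic valuation rings over $S$ is again one, and
\begin{equation}\label{eqn:ultra}
U(V)=\textstyle\prod_{\mathcal U}U(V_i)
\end{equation}
for every $U$ of finite type over $S$, as one checks on a finite affine cover of $U$.

\begin{proposition}\label{prop:detect}
Let $h^*$ be a cohomological $\delta$-functor on sheaves of $\Lambda$-modules in $S_\tau$ that vanishes in negative degrees and commutes with filtered colimits. If $h^*(v_*\Lambda)=0$ for every point $v$, then $h^*=0$.
\end{proposition}

\begin{proof}
We first check that a section $a\in F(U)$ with zero germs is zero. Consider the maps $U'\to U$ in the site that kill $a$. Every map to $U$ from the spectrum of an aic valuation ring lifts to one of them. Some finite subfamily has the same property: otherwise, choose a counterexample for each finite subfamily, and apply~\eqref{eqn:ultra} to a cofinal ultrafilter on the set of finite subfamilies. This subfamily is a covering, so $a=0$. Consequently, every sheaf $F$ embeds in a product $G_I=\prod_{i\in I}v_{i*}M_i$.

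Each sheaf $v_*M$ is a filtered colimit of finite sums of copies of $v_*\Lambda$, so $h^*(v_*M)=0$. Assume inductively that $h^{n-1}=0$. Then $h^n$ preserves monomorphisms, and it suffices to show that $h^n(G_I)=0$. Suppose $0\neq a\in h^n(G_I)$. The subsets $J\subset I$ such that $a$ dies in $h^n(G_J)$ form a proper ideal. If $\mathcal U$ is an ultrafilter disjoint from this ideal, then $a$ survives in $h^n(\colim_{J\in\mathcal U}G_J)$. By~\eqref{eqn:ultra} and the bound in Lemma~\ref{lem:points}, this colimit is $v_*M$, where $v$ and $M$ are the ultraproducts of the $v_i$ and the $M_i$. This is a contradiction.
\end{proof}

\section{The symmetric Künneth map}

Let $X$ be quasi-projective over $S$. The quotient $\Sym^dX=X^d/\Sigma_d$ is of finite type over $S$, and $X^d\to\Sym^dX$ is a finite morphism whose geometric fibers are the orbits. Let $\Orb$ be the category of orbits $\Sigma_d/H$, and let $o(H)$ be the set of orbits of $H$ in $\{1,\dots,d\}$, so that $(X^d)^H=X^{o(H)}$. Following \cite[\S2]{Hoyois}, the strict symmetric power of $P\in\Pro(S_\tau)$ is
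\[\Sym^dP=\colim_{\Sigma_d/H\in\Orb^\op}P^{o(H)}.\]
There are evident maps
\begin{equation}\label{eqn:zigzag}
\Pi^\tau_\infty(\Sym^dX/S)\leftarrow\colim_{\Sigma_d/H\in\Orb^\op}\Pi^\tau_\infty(X^{o(H)}/S)\to\Sym^d\Pi^\tau_\infty(X/S).
\end{equation}
Since the nerve of $\Orb$ is finite in each degree, limits over $\Orb$ of complexes in degrees $\geq 0$ commute with filtered colimits and with stalks. For $\tau=\qfh$, the next statement is essentially \cite[Corollary 4.6]{Hoyois}.

\begin{proposition}\label{prop:orbit}
The left map in~\eqref{eqn:zigzag} is a $\Z/l$-homological equivalence.
\end{proposition}

\begin{proof}
Let $Y=\Sym^dX$, let $q_H\colon X^{o(H)}\to Y$ be the natural maps, and let $F$ be a sheaf of $\Lambda$-modules in $Y_\tau$. We show that $\RG(Y_\tau,F)\simeq\lim_H\RG(X^{o(H)}_\tau,q_H^*F)$. Let $y\colon\Spec V\to Y$ be a point. By the valuative criterion of properness, its lifts to $X^d$ form a single orbit $\Omega$. Its lifts to $X^{o(H)}$ form the set $\Omega^H$. The presheaf $\Sigma_d/H\mapsto\Omega^H$ on $\Orb$ is representable, so its colimit is contractible.

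If $\tau=\qfh$, it follows that the map $\colim_H\Lambda[X^{o(H)}]\to\Lambda$ in the derived category of $Y_\qfh$ is an equivalence on stalks. It is then an equivalence, by the first paragraph of the proof of Proposition~\ref{prop:detect}, and we take maps into $F$. If $\tau=\et$, the map $F\to\lim_Hq_{H*}q_H^*F$ has stalk $F_y\to\lim_HF_y^{\Omega^H}$, which is again an equivalence.
\end{proof}

We define the map $\kappa_d^\tau$ of~\eqref{eqn:intro} by applying $L_{\Z/l}$ to~\eqref{eqn:zigzag}.

\begin{corollary}\label{cor:stalkwise}
The map $\kappa_d^\tau$ is an equivalence if and only if, for every point $v$, the external products induce an equivalence
\begin{equation}\label{eqn:stalk}
\lim_{\Sigma_d/H\in\Orb}C_v(X)^{\otimes o(H)}\to\lim_{\Sigma_d/H\in\Orb}C_v(X^{o(H)}).
\end{equation}
This holds if $C_v(X)^{\otimes n}\to C_v(X^n)$ is an equivalence for all $v$ and $n$.
\end{corollary}

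\begin{proof}
By Lemma~\ref{lem:finitary}, Proposition~\ref{prop:detect} applies to the relative cohomology of the right map in~\eqref{eqn:zigzag}, and for $F=v_*\Lambda$ that map induces~\eqref{eqn:stalk}.
\end{proof}

All our negative results come from the following obstructions.

\begin{lemma}\label{lem:obstruction}
Let $d\geq 2$. The map $\kappa_d^\tau$ is not an equivalence if, for some point $v$, either of the following holds:
\begin{enumerate}
\item there are linearly independent homogeneous classes $a_1,\dots,a_d\in H^*C_v(X)$ such that $a_1\times a_2=0$ in $H^*C_v(X^2)$;
\item $X=X_1\amalg X_2$, where $C_v(X_1)\neq0$, $C_v(X_2)\neq 0$, and $C_v(X_1\times X_2)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that~\eqref{eqn:stalk} is not injective on cohomology.

(1) For an orbit $\Omega$, the element $\sum_{\sigma\in\Sigma_d}\sigma\omega\in\Lambda[\Omega]$ is independent of $\omega\in\Omega$. These elements define a map from the constant functor $\Lambda$ on $\Orb$ to the functor $\Omega\mapsto\Lambda[\Omega]=\Lambda[\Hom(\Sigma_d/1,\Omega)]$. Taking maps into a functor $E\colon\Orb\to D(\Lambda)$, we obtain a transfer
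\[\mathrm{tr}\colon E(\Sigma_d/1)\to\lim E,\]
natural in $E$, whose composite with the projection to $E(\Sigma_d/1)$ is $\sum_\sigma\sigma$. Let $a=a_1\otimes\dots\otimes a_d$. Linear independence gives $\sum_\sigma\sigma a\neq0$, so $\mathrm{tr}(a)\neq 0$ in the source of~\eqref{eqn:stalk}. Its image is $\mathrm{tr}(a_1\times\dots\times a_d)=0$.

(2) Every orbit receives a map from $\Sigma_d/1$, and any two such maps differ by an automorphism of $\Sigma_d/1$. So on $H^0$ the map~\eqref{eqn:stalk} is
\[(H^0C_v(X)^{\otimes d})^{\Sigma_d}\to H^0C_v(X^d)^{\Sigma_d}.\]
Let $e_1,e_2\in H^0C_v(X)$ be the nonzero idempotents of $X_1,X_2$. The invariant $1-e_1^{\otimes d}-e_2^{\otimes d}$ is nonzero. Its image is zero, because every summand of $X^d$ other than $X_1^d$ and $X_2^d$ maps to $X_1\times X_2$.
\end{proof}

\section{Vanishing cycles}\label{sec:vanishing}

In this section $l$ is invertible on $S$, and $X$ is separated and of finite type over $S$. A \emph{ULA complex} is a bounded constructible complex of $\Lambda$-modules that is universally locally acyclic over the base. We use the following results of Hansen and Scholze \cite[Theorem 1.7 and Proposition 1.8]{HS}, which build on work of Deligne, Gabber, Huber, and Lu--Zheng.
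\begin{itemize}
\item[(U1)] Let $V$ be an aic valuation ring over $S$ and $j\colon X_\eta\to X_V$ the generic fiber. Then $j^*$ is an equivalence from ULA complexes on $X_V$ to $D^b_c(X_\eta,\Lambda)$, with inverse $j_*$. In particular, $j_*$ commutes with external products and with extensions of aic valuation rings.
\item[(U2)] The category of ULA complexes on $X_B$, as a functor of the $S$-scheme $B$, sends limits to filtered colimits.
\end{itemize}
We also use Deligne's theorems \cite[Th.\ finitude, 1.9--1.11, 2.13, 2.16]{SGA4half}. Over an algebraically closed field, the cohomology of a constructible complex is finite-dimensional, satisfies the Künneth formula, and is unchanged by algebraically closed field extensions. Over a dense open subset of the base, a constructible complex is ULA, and its direct image is constructible and commutes with base change.

For an aic valuation ring $V$ over $S$ with closed point $s$, put
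\[\Psi_V=j_*\Lambda,\qquad\Phi_V=\operatorname{cofib}(\Lambda\to\Psi_V),\qquad N_V(X)=\RG(X_s,\Psi_V).\]
By (U1) and the Künneth formula over $s$,
\begin{equation}\label{eqn:N}
N_V(X)^{\otimes n}\simeq N_V(X^n).
\end{equation}
Call $V$ \emph{bad} for $X$ if $\RG(X_V)\to\RG(X_\eta)$ is not an equivalence, that is, if $\RG(X_V,\Phi_V)\neq0$. If $V$ has rank one, then $\Phi_V$ is supported on $X_s$. In that case $V$ is bad exactly when $\RG(X_s)\to N_V(X)$ is not an equivalence, and this is unaffected by local extensions of aic valuation rings of rank one.

A \emph{geometric trait} is an extension $V$ of a discrete valuation ring over $S$ to an algebraic closure of its fraction field. For such $V$, the restriction of $\Phi_V$ to $X_s$ is the classical complex of vanishing cycles.

\begin{definition}
The $S$-scheme $X$ is \emph{$\Phi$-acyclic} if $\RG(X_s,\Phi_V)=0$ for every geometric trait $V$ over $S$.
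\end{definition}

\begin{proposition}\label{prop:curve}
Suppose that some aic valuation ring over $S$ is bad for $X$.
\begin{enumerate}
\item Some geometric trait is bad for $X$.
\item If $S$ is Jacobson and universally catenary, there are an integral closed subscheme $C\subset S$, a closed point $c\in C$ with $\dim\mathcal O_{C,c}=1$, and a bad valuation ring of $\overline{k(C)}$ dominating $\mathcal O_{C,c}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find a bad valuation ring of rank one. An aic valuation ring over $S$ is a filtered union of aic valuation rings whose fraction fields have finite transcendence degree over a residue field of $S$. These have finite rank, as $S$ is Noetherian. So there is a bad $V$ of finite rank, and we take the rank minimal. Let $\mathfrak p$ be the prime of height one, $W=V/\mathfrak p$, and $\xi$ the generic point of $\Spec W$. The map $\RG(X_W,K)\to\RG(X_\xi,K)$ is an equivalence for $K=\Lambda$ by minimality, and for $K=\Psi_V$ by (U1) applied to $W$. Since $\Phi_V$ is supported on $X_W$, we get
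\[\RG(X_\xi,\Phi_V)\simeq\RG(X_V,\Phi_V)\neq 0.\]
Thus $V_{\mathfrak p}$ is bad, and $V$ has rank one.

Write $\Spec V$ as a limit of integral affine $S$-schemes $B$ of finite type, with $\Spec V\to B$ dominant. By (U2), for some $B$ the map $\Lambda\to\Psi_V$ is pulled back from a map $\Lambda\to\Psi$ on $X_B$ with $\Psi$ ULA. Its cofiber $\Phi$ is constructible and vanishes on the generic fiber, hence over a dense open subset $U\subset B$. Set
\[D=\{b\in B\mid\RG(X_{\bar b},\Phi)\neq 0\}.\]
This set is nonempty and disjoint from $U$. It is constructible, by generic base change on the integral closed subschemes of $B$. Let $W$ be an aic valuation ring of rank one over $B$ whose generic point maps to $U$. Then $\Phi|X_W\simeq\Phi_W$ by (U1), so $W$ is bad as soon as its closed point maps to $D$. Part (1) follows by choosing a discrete valuation ring of $k(B)$ centered at a point of $D$ \cite[II, 7.1.7]{EGA}.

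For (2), the scheme $B$ is Jacobson, so $D$ contains a closed point $b$. The punctured spectrum of $\mathcal O_{B,b}$ is Jacobson \cite[IV, 10.5.9]{EGA}. Hence there is an integral closed subscheme $C'\subset B$ through $b$ that meets $U$ and has $\dim\mathcal O_{C',b}=1$. A valuation ring $W$ of $\overline{k(C')}$ dominating $\mathcal O_{C',b}$ has rank one and is bad. Let $C\subset S$ be the reduced closure of the image of $C'$, and let $c$ be the image of $b$, which is a closed point. If $C=\{c\}$, then $X_W$ is pulled back from a field, so $\Lambda$ is ULA and $\Phi_W=0$, which is absurd. Thus $\dim\mathcal O_{C,c}\geq1$. The dimension formula reads
\[1=\dim\mathcal O_{C,c}+\operatorname{trdeg}(k(C')/k(C)),\]
so $\dim\mathcal O_{C,c}=1$ and $\overline{k(C')}=\overline{k(C)}$.
\end{proof}

\begin{corollary}\label{cor:fiber}
If $X$ is $\Phi$-acyclic, then $\RG(X^n_T)\simeq\RG(X^n_\eta)$ for every $n\geq 0$ and every aic $S$-scheme $T$ with generic point $\eta$.
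\end{corollary}

\begin{proof}
By~\eqref{eqn:N}, the map $\RG(X^n_s)\to N_V(X^n)$ is the $n$th tensor power of the corresponding map for $X$. So $X^n$ is $\Phi$-acyclic. By Proposition~\ref{prop:curve}(1) it has no bad valuation ring, and Lemma~\ref{lem:valuative} applies.
\end{proof}

\begin{remark}\label{rmk:examples}
If $\Lambda$ is ULA on $X$, then $\Phi_V=0$ and $X$ is $\Phi$-acyclic. This covers smooth morphisms, all morphisms when $\dim S=0$, and any morphism over a suitable dense open subset of $S$.

If $f\colon X\to S$ is proper, then $\RG(X_V)\to\RG(X_\eta)$ is a specialization map of $f_*\Lambda$. Every specialization of geometric points comes from an aic valuation ring. By Proposition~\ref{prop:curve}(1), $X$ is then $\Phi$-acyclic if and only if all the sheaves $\mathrm R^if_*\Lambda$ are locally constant.

The condition is strictly weaker than local acyclicity. Let $E$ be an elliptic curve over an algebraically closed field, and let $m>1$ be prime to $l$ and invertible in the field. Let $\mu_m$ act faithfully on $E$ by translations and on $\A^1$ by scaling. Then $(E\times\A^1)/\mu_m\to\A^1/\mu_m$ has constant higher direct images, but its Milnor fibers over the origin have $m$ components.
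\end{remark}

\section{The relative étale homotopy type of symmetric powers}

In this section $\tau=\et$, the prime $l$ is invertible on $S$, and $X$ is quasi-projective over $S$.

\begin{lemma}\label{lem:etstalk}
Let $v\colon\Spec V\to S$ be a point and $s$ the closed point of $\Spec V$. There is an equivalence of algebras $C_v(X)\simeq\RG(X\times S^s)$, natural in $X$.
\end{lemma}

\begin{proof}
For $U$ separated and étale over $S$, we have $U(V)=U(s)=\pi_0(U\times S^s)$. So $v_*\Lambda$ is the direct image of $\Lambda$ along the integral morphism $S^s\to S$, and we apply base change.
\end{proof}

\begin{proposition}\label{prop:failure}
Let $C\subset S$ be an integral closed subscheme with function field $K$, and $c\in C$ a closed point with $\dim\mathcal O_{C,c}=1$. Suppose that some valuation ring $V$ of $\overline K$ dominating $\mathcal O_{C,c}$ is bad for $X$, and that $K$ has at least two inequivalent discrete valuations. Then $\kappa_d^\et$ is not an equivalence for any $d\geq 2$.
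\end{proposition}

\begin{proof}
Let $\eta=\Spec\overline K$ and $T=S^\eta$. The fiber $P\subset T$ over $c$ is a closed profinite subset. By the Krull--Akizuki theorem, $V\cap K$ is a discrete valuation ring, and the local rings of $T$ at the points of $P$ are the valuation rings of $\overline K$ dominating $\mathcal O_{C,c}$.

For every $n$, weak approximation gives a monic polynomial of degree $n$ over $K$ that has $n$ distinct roots in the completion at $V\cap K$ and is Eisenstein at another discrete valuation. It defines a field to which $V\cap K$ has $n$ extensions. Thus $V\cap K$ has infinitely many extensions to $\overline K$. They are conjugate over $K$, so they are all bad. We conclude that $\mathcal O_{T,t}$ is bad for infinitely many $t\in P$.

For $Q\subset P$ open and closed, let $E(Q)$ be the cohomology complex of $X_T$ with supports in $X_Q$. The scheme $T\times_C\Spec\mathcal O_{C,c}$ has underlying set $P\cup\{\eta\}$, and $Q\cup\{\eta\}$ is open in it. Excision and passage to the limit give
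\begin{equation}\label{eqn:support}
E(Q)\simeq\operatorname{fib}\bigl(\RG(X_{Q\cup\{\eta\}})\to\RG(X_\eta)\bigr).
\end{equation}
If $\mathcal O_{T,t}$ is bad, it follows that $\colim_{Q\ni t}E(Q)\neq0$, so $E(Q)\neq0$ for arbitrarily small $Q\ni t$.

Let $r$ be the total dimension of $H^*(X_\eta)$. Choose disjoint subsets $Q_1,\dots,Q_{r+d}$ with $E(Q_i)\neq 0$, and a nonzero homogeneous class in each $H^*E(Q_i)$. These classes are linearly independent in $H^*E(P)$. By~\eqref{eqn:support}, the kernel of $H^*E(P)\to H^*(X_T)$ has dimension at most $r$. After renumbering, the images $a_1,\dots,a_d\in H^*(X_T)$ of the first $d$ classes are therefore linearly independent. The product $a_1\times a_2$ comes from cohomology with supports in $X_{Q_1}\times_TX_{Q_2}=\emptyset$, so it vanishes. We conclude by Lemmas~\ref{lem:etstalk} and~\ref{lem:obstruction}(1), applied to the point $\eta$.
\end{proof}

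\begin{theorem}\label{thm:etale}
Let $S$ be a Noetherian scheme, $l$ a prime invertible on $S$, $X$ a quasi-projective $S$-scheme, and $d\geq2$. The following are equivalent:
\begin{enumerate}
\item $X$ is $\Phi$-acyclic over $S$;
\item for every Noetherian $S$-scheme $S'$ and every $n\geq 0$, the map $\kappa_n^\et$ is an equivalence
\[L_{\Z/l}\Pi_\infty^\et(\Sym^nX_{S'}/S')\simeq L_{\Z/l}\Sym^n\Pi_\infty^\et(X_{S'}/S');\]
\item the same holds for every $S'$ and the single value $n=d$.
\end{enumerate}
If $S$ is Jacobson and universally catenary, for instance of finite type over a field or over $\Z$, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\kappa_d^\et$ is an equivalence for $X$ over $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). This condition is stable under base change, so to prove (2) we can take $S'=S$. By Lemma~\ref{lem:etstalk} and Corollary~\ref{cor:fiber}, the map $C_v(X)^{\otimes n}\to C_v(X^n)$ is the Künneth map of a geometric fiber of $X$. It is thus an equivalence, and (2) follows from Corollary~\ref{cor:stalkwise}. Clearly (2) implies (3) and (4).

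Suppose that (1) fails, and let $V$ be a bad geometric trait extending a discrete valuation ring $A$ with fraction field $K$. Let $A'$ be the localization of $A[x]$ at $\mathfrak m_AA[x]$, a discrete valuation ring. Extend the Gauss valuation of $\overline K(x)$ defined by $V$ to $\overline{K(x)}$. The resulting valuation ring has rank one and dominates both $A'$ and $V$, so it is bad. The field $K(x)$ also has the $x$-adic valuation. By Proposition~\ref{prop:failure}, (3) fails for $S'=\Spec A'$.

If moreover $S$ is Jacobson and universally catenary, take $C$ and $c$ as in Proposition~\ref{prop:curve}(2). An affine neighborhood of $c$ in $C$ is Jacobson of positive dimension, so it has a second closed point. Discrete valuations of $k(C)$ centered at these two points are inequivalent. By Proposition~\ref{prop:failure}, (4) fails.
\end{proof}

\begin{corollary}
Let $l$ be invertible on $S$, $f\colon X\to S$ quasi-projective, and $d\geq 2$.
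\begin{enumerate}
\item If $f$ is smooth, then $\kappa_d^\et$ is an equivalence. In general it is one over a dense open subset of $S$ that is independent of $d$.
\item If $f$ is proper and $S$ is of finite type over a field or over $\Z$, then $\kappa_d^\et$ is an equivalence if and only if all $\mathrm R^if_*\Lambda$ are locally constant.
\item The map $\kappa_d^\et$ is an equivalence for all $X$ if and only if $\dim S\leq 0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:etale} and Remark~\ref{rmk:examples} give everything except the necessity in (3). If $\dim S>0$, choose a closed point $c$ and a geometric point $v$ over a proper generization of $c$. By Lemma~\ref{lem:etstalk}, Lemma~\ref{lem:obstruction}(2) applies to $X=\{c\}\amalg(S\smallsetminus\{c\})$.
\end{proof}

\begin{remark}
The formula fails for the family of conics $xy=tz^2$ over $\Spec k[t]$, since $\mathrm R^2f_*\Lambda$ jumps at the origin. This family also shows that some hypothesis on $S$ is needed in Theorem~\ref{thm:etale}(4). If $S$ is henselian local, then every $S^s$ is strictly local. For proper $X$, the complex $C_v(X)$ is then the cohomology of the geometric closed fiber, and $\kappa_d^\et$ is an equivalence. So the formula holds for the conics over $k[[t]]$, although they are not $\Phi$-acyclic.
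\end{remark}

\section{The qfh topology and Milnor fibers}\label{sec:milnor}

From now on $\tau=\qfh$. Our aim is to compute $C_v(X)$.

By a \emph{theory} over $S$ we mean a qfh sheaf on all $S$-schemes of finite type, with values in $D^{\geq0}(\Lambda)$. We extend a theory to arbitrary $S$-schemes by requiring that it send limits to filtered colimits. Since coverings spread out, it restricts to a theory over any Noetherian $S$-scheme.

A local aic scheme is dominated by an aic valuation ring, so every qfh covering splits over it by Lemma~\ref{lem:points}; compare \cite{GK}. Apply this to the local schemes of $Y^\xi$, for $\xi$ over the generic points of $Y$, and spread out. We find that every qfh covering of $Y$ is refined by a Zariski covering of a finite surjective $Y$-scheme. Hence a presheaf is a qfh sheaf as soon as it satisfies descent for Zariski coverings and for finite surjections.

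\begin{lemma}\label{lem:theories}
Let $\phi$ be a morphism of theories and $Y$ a Noetherian $S$-scheme. Then $\phi(Y)$ is an equivalence in each of the following cases:
\begin{enumerate}
\item $\phi(Y^\xi)$ is an equivalence for every geometric point $\xi$ of $Y$;
\item $\phi(R)$ is an equivalence for every local aic $Y$-scheme $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the fiber of $\phi$. Condition (2) implies (1), because $E$ restricts to a bounded below Zariski sheaf on $Y^\xi$ with zero stalks. Assume (1), and suppose inductively that $E$ has no cohomology in degrees $<n$ on finite $Y$-schemes. Let $Y'$ be finite over $Y$. By descent, $H^nE(Y')\to H^nE(Y'')$ is injective for every finite surjection $Y''\to Y'$. In the limit, $H^nE(Y')$ injects into $\bigoplus_\xi H^nE(Y'^\xi)$, with one $\xi$ over each generic point of $Y'$. This group vanishes since $Y'^\xi=Y^\xi$.
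\end{proof}

Let $\rho_*$ denote the restriction of theories to quasi-finite $S$-schemes, and $\rho^*$ its left adjoint. Then $(\rho^*F)(Y)$ is the qfh cohomology of $Y$ with coefficients in the pullback of $F$. In particular, $\rho_*\rho^*\simeq\mathrm{id}$ and $C_v=\rho^*v_*\Lambda$. Sheafification does not change values on a local aic scheme $R$, so
\begin{equation}\label{eqn:local}
(\rho^*F)(R)\simeq\colim_{R\to U}F(U),
\end{equation}
where $U$ runs through the quasi-finite $S$-schemes. Call a theory \emph{small} if it inverts all dominant local morphisms of local aic schemes.

\begin{lemma}\label{lem:small}
Every theory $\rho^*F$ is small. If $E$ is small, then $\rho^*\rho_*E\to E$ is an equivalence.
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eqn:local} and Lemma~\ref{lem:points}. The counit is an equivalence on limits of quasi-finite $S$-schemes, and so on the local schemes of each $S^\xi$. A local aic scheme with generic point $\xi$ has a dominant local morphism to one of these. If $E$ is small, Lemma~\ref{lem:theories}(2) therefore applies.
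\end{proof}

Fix a point $v\colon\Spec V\to S$. Let $T$ be the normalization of $S$ in the fraction field of $V$, and $\eta$ the generic point of $T$. Let $t\in T$ be the center of $V$, and $Z\subset T$ its reduced closure, an aic scheme. By Lemma~\ref{lem:points}, the point $v$ of $S_\qfh$ depends only on $\mathcal O_{T,t}$. By the extension theorem for places, we can and do assume that $V$ has fraction field $\kappa(\eta)$ and residue field $\kappa(t)$. For an $S$-scheme $Y$, let $j\colon Y_\eta\to Y_T$ be the inclusion and put
\[M_v(Y)=\RG(Y_Z,(j_*\Lambda)|Y_Z).\]

\begin{lemma}\label{lem:M}
The functor $M_v$ is a theory, and $\rho_*M_v\simeq v_*\Lambda$ as sheaves of algebras.
\end{lemma}

\begin{proof}
It sends limits to colimits and satisfies Zariski descent. If $q_\bullet$ is the Čech nerve of a finite surjection onto $Y$, then $\Lambda\simeq\lim_nq_{n*}\Lambda$ on $Y_\eta$. This totalization is preserved by $j_*$, and also by restriction to $Y_Z$ since its terms lie in degrees $\geq0$. Finite base change then gives descent along $q_\bullet$.

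Let $U$ be separated and quasi-finite over $S$. For $e\in U(\eta)$, the reduced closure $U_e$ of $e$ in $U_T$ is an open subscheme of $T$, and $j_*\Lambda=\bigoplus_e\Lambda_{U_e}$. The scheme $U_e\cap Z$ is aic if $t\in U_e$, that is, if $e\in U(V)$, and it is empty otherwise. Hence $M_v(U)=\Lambda^{U(V)}$, naturally in $U$.
\end{proof}

By adjunction we obtain a morphism of sheaves of commutative algebras
\[\epsilon\colon C_v\to M_v,\]
which is an equivalence on limits of quasi-finite $S$-schemes.

\begin{proposition}\label{prop:proper}
If $X$ is proper over $S$, the natural maps $C_v(X)\to M_v(X)\leftarrow\RG(X_\eta)$ are equivalences.
\end{proposition}

\begin{proof}
The direct image of $j_*\Lambda$ on $T$ is the constant complex $\RG(X_\eta)$. The second map is thus an equivalence by proper base change and the acyclicity of $Z$.

For the first map, it suffices by Lemma~\ref{lem:theories} to consider $\epsilon(X^\xi)$. We know that $\epsilon(S^\xi)$ is an equivalence, so we need only show that both theories invert $g\colon X^\xi\to S^\xi$. Lemma~\ref{lem:acyclic} applies to $g$. It gives $g_{T*}j_*\Lambda\simeq j_*g_{\eta*}\Lambda\simeq j_*\Lambda$, and base change to $Z$ shows that $M_v$ inverts $g$. Let $K$ and $K'$ be the restrictions of $C_v$ to the Zariski sites of $S^\xi$ and $X^\xi$. As $C_v$ is small, $g^*K\to K'$ is an equivalence on stalks. By Lemma~\ref{lem:acyclic} again, $C_v$ inverts $g$.
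\end{proof}

Let $x$ be a geometric point of $X$ with image $z$ in $S$, and let $\xi$ be a geometric point of $S_{(z)}$. The associated \emph{Milnor tube} is $X_{(x)}\times_{S_{(z)}}S_{(\xi)}$, and the \emph{Milnor fiber} is $X_{(x)}\times_{S_{(z)}}\xi$. One says that $X$ is \emph{$\Psi$-good} over $S$ if its nearby cycles with coefficients in $\Lambda$ commute with arbitrary base change \cite[Definition 1.5]{Illusie}. Explicitly, for every $S'\to S$, each Milnor tube of $X_{S'}$ over $S'$ maps to the corresponding tube of $X$ by an equivalence on $\RG$.

In that case the tubes have the same cohomology as the fibers. Indeed, if $\xi$ is algebraic over its image, the Milnor fiber is a Milnor tube for the base change to $(S_{(z)})^\xi$.

\begin{proposition}\label{prop:good}
Let $l$ be invertible on $S$, and let $X$ be separated, of finite type, and $\Psi$-good over $S$. Then the natural maps $C_v(X)\to M_v(X)\to N_V(X)$ are equivalences.
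\end{proposition}

\begin{proof}
\emph{The first map.} Both theories are étale sheaves, so it suffices to show that $\epsilon(X_{(x)})$ is an equivalence for every geometric point $x$. Let $z$ be the image of $x$, and write $B=S_{(z)}=\lim_iU_i$ with $U_i$ affine and étale over $S$. We have $U_{i,T}=\coprod_{e\in U_i(\eta)}U_{i,e}$ with $U_{i,e}\subset T$ open. Define
\[E=\lim_iU_i(V),\qquad B'=\lim_i\coprod_{e\in U_i(V)}U_{i,e}.\]
Then $E$ is a profinite set, and $B'$ is an intersection of open and closed subschemes of $B_T$. It contains $B_Z$, and its fiber over $\eta$ is $E\times\eta$. The map $E\times\eta\to B$ extends canonically to $E\times S_{(\eta)}\to B$, which is a limit of affine étale $B$-schemes. For a $B$-scheme $Y$, consider the restriction maps
\begin{multline*}
G(Y):=\RG(Y\times_B(E\times S_{(\eta)}))\xrightarrow{\ \alpha\ }\RG(Y\times_B(E\times\eta))\\
\simeq\RG(Y\times_BB',j_*\Lambda)\xrightarrow{\ \beta\ }M_v(Y).
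\end{multline*}

We claim that $\beta$ is an equivalence if $Y$ is strictly local and $Y\to B$ is local. The fiber of $B'$ over $(e_i)\in E$ is $\bigcap_iU_{i,e_i}$. It is irreducible and integral over the henselian local scheme $B$, hence local. It contains $t$, so it meets the closed subscheme $B_Z$, and its closed point lies in $B_Z$. Thus $B'$ and $B_Z$ have the same points over the closed point of $B$. The schemes $Y_Z\subset Y\times_BB'$ are therefore integral over $Y$ with the same reduced closed fiber, and the claim follows by base change.

The map $\alpha$ is obtained by taking global sections of a map of sheaves on $E$, whose stalk at $e$ is
\[\RG(Y\times_{B,e}S_{(\eta)})\to\RG(Y\times_{B,e}\eta).\]
This is an equivalence if $Y$ is integral over $B$, by base change, and if $Y=X_{(x)}$, by $\Psi$-goodness. So $\beta\alpha$ is an equivalence on $X_{(x)}$ and on every $B^\xi$.

The functor $G$ is a small theory over $B$: if $U$ is affine and étale over $B$, and $R$ is an aic $B$-scheme with generic point $\xi$, then $\RG(R\times_BU)=\Lambda^{\Hom_B(\xi,U)}$. Moreover, $\epsilon$ is an equivalence on quasi-finite $B$-schemes. By Lemma~\ref{lem:small} over $B$ and adjunction, there is a morphism $\gamma\colon G\to C_v$ of theories over $B$ with $\epsilon\gamma\simeq\beta\alpha$. It is an equivalence on every $B^\xi$.

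Now let $Y=X_{(x)}$. For each geometric point $\xi$ of $Y$, the map $Y^\xi\to B^\xi$ is a dominant local morphism of local aic schemes. Since $G$ and $C_v$ are small, $\gamma(Y^\xi)$ is an equivalence. By Lemma~\ref{lem:theories}, so is $\gamma(Y)$, and hence so is $\epsilon(Y)$.

\emph{The second map.} Write $K=j_*\Lambda$ on $X_T$. If $W'$ is a valuation ring of $\kappa(\eta)$ over $T$, then $K|X_{W'}\to\Psi_{W'}$ is an equivalence. Indeed, on stalks it compares the Milnor tubes at $\eta$ of $X_T$ and of $X_{W'}$, and both have the cohomology of the same Milnor tube of $X$. Taking $W'=V$, we identify the second map with
\[\RG(X_Z,K)\to\RG(X_t,K).\]
We apply Lemma~\ref{lem:valuative} to $Z$. Let $W$ be a valuation ring of $\kappa(t)$ over $Z$. Its preimage $W'\subset V$ is a valuation ring of $\kappa(\eta)$ over $T$, and $W$ is a quotient of $W'$. So $K|X_W$ is a base change of $\Psi_{W'}$, and it is ULA. By (U1), $\RG(X_W,K)\simeq\RG(X_t,K)$, as required.
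\end{proof}

\section{The relative qfh homotopy type of symmetric powers}

We need the following facts about schemes of finite type over a Noetherian scheme $S$ on which $l$ is invertible.
\begin{itemize}
\item[(G1)] Every such scheme becomes $\Psi$-good after a modification of $S$ \cite[Théorème 2.1]{Orgogozo}; see also \cite[Theorem 1.6.1]{Illusie}. A modification is a proper surjection that is an isomorphism over a dense open subset and sends generic points to generic points.
\item[(G2)] A scheme that becomes $\Psi$-good after a finite surjective base change is $\Psi$-good \cite[Lemme 2.7 of the arXiv version]{Orgogozo}.
\item[(G3)] If $\Lambda$ is ULA outside a closed subset that is quasi-finite over $S$, the scheme is $\Psi$-good \cite[6.1]{Orgogozo}; see also \cite[Example 1.7(c)]{Illusie}.
\item[(G4)] A product of $\Psi$-good $S$-schemes is $\Psi$-good \cite[Theorem 2.3]{Illusie}.
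\end{itemize}

\begin{theorem}\label{thm:qfh}
Let $S$ be a Noetherian scheme, $l$ a prime, and $X$ a quasi-projective $S$-scheme. The map $\kappa_d^\qfh$ is an equivalence
\[L_{\Z/l}\Pi_\infty^\qfh(\Sym^dX/S)\simeq L_{\Z/l}\Sym^d\Pi_\infty^\qfh(X/S)\]
for all $d\geq0$ if $X$ is proper, or if $l$ is invertible on $S$ and $X$ is $\Psi$-good. In particular, when $l$ is invertible on $S$, this holds:
\begin{enumerate}
\item for every $X$, if $\dim S\leq 1$;
\item if $X$ is smooth outside a closed subset that is quasi-finite over $S$;
\item for every $X$, after base change to a suitable modification $S'\to S$, or to any Noetherian $S'$-scheme.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:stalkwise}, it is enough to show that $C_v(X)^{\otimes n}\to C_v(X^n)$ is an equivalence. The maps in Propositions~\ref{prop:proper} and~\ref{prop:good} are natural maps of algebras, so they respect external products. If $X$ is proper, Proposition~\ref{prop:proper} reduces us to the Künneth formula for the proper variety $X_\eta$, which holds for every $l$. If $X$ is $\Psi$-good, then so is $X^n$ by (G4), and Proposition~\ref{prop:good} reduces us to~\eqref{eqn:N}.

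Cases (2) and (3) follow from (G3) and (G1). A modification of a Noetherian scheme of dimension $\leq 1$ is finite, by the dimension inequality. So (1) follows from (G1) and (G2).
\end{proof}

\begin{remark}
The theorem also computes étale cohomology. If $F$ is an étale sheaf of $\Lambda$-modules on $S$, then $Y\mapsto\RG(Y,F)$ is a small theory, since its value on a local aic scheme is the stalk of $F$ at the closed point. By Lemma~\ref{lem:small}, it is $\rho^*F'$ for a qfh sheaf of $\Lambda$-modules $F'$. In the cases of Theorem~\ref{thm:qfh} we thus obtain
\[\RG(\Sym^dX,F)\simeq\RG(\Sym^d\Pi^\qfh_\infty(X/S),F'),\]
whether or not $\kappa_d^\et$ is an equivalence.
\end{remark}

Finally, the bound on the dimension in Theorem~\ref{thm:qfh}(1) is optimal for every base.

\begin{theorem}\label{thm:sharp}
Let $S$ be a Noetherian scheme with $\dim S\geq2$. There is a quasi-affine $S$-scheme $X$ of finite type such that $\kappa_d^\qfh$ is not an equivalence for any $d\geq2$ and any prime $l$.
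\end{theorem}

\begin{proof}
Choose a generic point $\xi$ of $S$ and a closed point $s$ of codimension $\geq2$ in its closure. Let $\Spec A$ be an affine neighborhood of $s$ in the reduced closure of $\xi$, and let $a,b\in A$ be part of a system of parameters at $s$. Put
\[X_1=\Spec A[a/b^2],\qquad X_2=\Spec A[b/a],\qquad X=X_1\amalg X_2.\]
We verify the hypothesis of Lemma~\ref{lem:obstruction}(2).

Let $D$ be a quotient of the completion of $A$ at $s$ by a minimal prime, of maximal dimension. Then $A\subset D$ by flatness, and $a,b$ are part of a system of parameters of $D$. The integral closure $D^+$ of $D$ in an algebraic closure of its fraction field is a local aic ring; let $\mathfrak m$ be its maximal ideal. By lying over, neither of $a,b$ divides a power of the other in $D^+$. Clearing denominators, we see that $\mathfrak m$ generates a proper ideal in both $D^+[a/b^2]$ and $D^+[b/a]$. Hence there are aic valuation rings $V_1$ over $X_1$ and $V_2$ over $X_2$ that dominate $D^+$. By Lemma~\ref{lem:points}, they define the same point $v$ of $S_\qfh$. By~\eqref{eqn:local},
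\[C_v(R)=\colim_{R\to U}\Lambda^{U(V_1)}\]
for every local aic scheme $R$. For $R=\Spec V_i$, this is a filtered colimit of nonzero rings. It receives a map of algebras from $C_v(X_i)$, so $C_v(X_i)\neq0$.

Now let $R$ be a local aic scheme over $X_1\times X_2$. If its generic point does not map to $\xi$, let $U$ be the reduced closure of its image in $S$. If its closed point does not map to $s$, let $U=S\smallsetminus\{s\}$. In either case $R$ maps to $U$ and $U(V_1)=\emptyset$, so $C_v(R)=0$. In the remaining case $b$ is a nonzero nonunit of $\mathcal O(R)$, which is impossible because $b^2\mid a\mid b$. By Lemma~\ref{lem:theories}(2), $C_v(X_1\times X_2)=0$.
\end{proof}

\end{document}
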